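\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[width=16cm,height=24cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Translated Dirichlet series and the divisor bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\re}{Re}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
Let $\HH_+$ be the space of Dirichlet series all of whose translates to the right lie in the Hardy space $\HH^p$, where $1\le p<\infty$. Fern\'andez Vidal, Galicer, Mereb and Sevilla-Peris proved that this space does not depend on $p$, that it is a non-nuclear Fr\'echet--Schwartz algebra, and that the monomials form an unconditional, non-absolute basis. They also described its continuous and its bounded composition operators. We give short, self-contained proofs of these results, based on one application of the Cauchy--Schwarz inequality and the bound $d(n)=O(n^{\eps})$. Hypercontractivity, the infinite-dimensional torus, vertical limits and the Gordon--Hedenmalm theorem are not used. The same estimates give their theorem on entire superposition operators, without the prime number theorem.
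\end{abstract}

\footnotetext[0]{\textit{Keywords:} Dirichlet series, Fr\'echet algebra, divisor function, composition operator\\
\textit{2020 Mathematics subject classification:} 46A04, 30B50, 46A11, 47B33}

\section{Introduction}

A Dirichlet series $D=\sum a_nn^{-s}$ that converges somewhere represents a holomorphic function on a half-plane $\C_\sigma=\{s\colon\re s>\sigma\}$. For Dirichlet polynomials and $1\le p<\infty$ one has the norm
\[
\|P\|_p=\lim_{T\to\infty}\bigg(\frac1{2T}\int_{-T}^{T}|P(it)|^p\,dt\bigg)^{1/p}.
\]
The completion is the Hardy space $\HH^p$, introduced by Hedenmalm, Lindqvist and Seip \cite{HLS} for $p=2$ and by Bayart \cite{Bayart} in general. Its elements are identified with their Dirichlet series, the coefficient functionals are continuous, and $\|D\|_2^2=\sum|a_n|^2$.

Bonet \cite{Bonet} studied the Fr\'echet algebra of Dirichlet series that are bounded on $\C_\sigma$ for every $\sigma>0$. Fern\'andez Vidal, Galicer, Mereb and Sevilla-Peris \cite{FGMS} then considered its counterpart $\HH_+$ for finite $p$, and determined its structure in \cite[Theorem~2.5]{FGMS}. A version for general Dirichlet series was developed in \cite{DFSS}.

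The substantial parts of the structure theorem are the independence of $p$ and the algebra property. In \cite{FGMS} both come from the fact that translation maps $\HH^p$ into $\HH^q$. This is due to Bayart, and is proved by passing to the infinite-dimensional torus and iterating Weissler's hypercontractive inequality \cite{Weissler}. In Section~\ref{sec:space} we reverse the order. The algebra property is read off from the coefficients (Lemma~\ref{divisor}), and the comparison of the $p$-norms is deduced from it.

Section~\ref{sec:comp} deals with composition operators. The proofs of \cite[Theorems~4.2 and~4.4]{FGMS} reduce both necessity and sufficiency to the theorem of Gordon and Hedenmalm \cite[Theorem~B]{GH} for $\HH^2$. A second proof of necessity in \cite{FGMS} adapts their method of vertical limits. We show that on $\HH_+$ neither is needed. When the symbol has a linear term, sufficiency is again Lemma~\ref{divisor}. Necessity follows by testing the operator on monomials and on short sums of monomials. Finally, Section~\ref{sec:super} recovers \cite[Theorem~5.5]{FGMS} on superposition operators.

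Several of the ingredients are known. Inequalities between $p$-norms and coefficient sums weighted by divisor functions are due to Helson \cite{Helson} and others; see \cite[Section~3]{BBSS}. The closest earlier argument to Proposition~\ref{seminorms} is that of Defant and P\'erez \cite{DP}. They combine Helson's inequality with the divisor bound to compare $\|\cdot\|_1$ and $\|\cdot\|_2$, and pass from polynomials to multipliers by partial summation. They obtain sharp growth rates, which we do not need. This lets us replace Helson's inequality by H\"older's, as in the classical proof of Khintchine's inequality in $L^1$. Our arguments for the Schwartz property and the basis are essentially those of \cite{FGMS}. The standard lemmas of Section~\ref{sec:comp} are credited there, and are proved in full.

We write $\C_+=\C_0$, and $\DD$ for the set of Dirichlet series that converge somewhere, and hence converge absolutely on some half-plane. Holomorphic functions that agree on some half-plane $\C_\theta$ are identified. The number of divisors of $n$ is $d(n)$, the letter $\mathfrak p$ denotes a prime, and $e_n(s)=n^{-s}$.

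\section{The space of translated Dirichlet series}\label{sec:space}

For a formal Dirichlet series $D=\sum a_nn^{-s}$ and $\sigma\ge0$ put
\[
\|D\|_{p,\sigma}=\Big\|\sum a_nn^{-\sigma}n^{-s}\Big\|_p,
\]
with value $\infty$ if the translated series is not in $\HH^p$. Let $\HH^p_+$ be the space of those $D$ for which $\|D\|_{p,\sigma}<\infty$ for every $\sigma>0$, with the topology given by these norms. (The index $k$ of \cite{FGMS} corresponds to $\sigma=1/k$.) We write $\HH_+=\HH^2_+$. Thus
\[
\|D\|_{2,\sigma}^2=\sum|a_n|^2n^{-2\sigma},
\]
which decreases with $\sigma$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eval}
\sum|a_nn^{-s}|\le\zeta(1+2\delta)^{1/2}\|D\|_{2,\delta}
\qquad(\delta>0,\ \re s\ge\tfrac12+2\delta).
\end{equation}
So the series in $\HH_+$ converge absolutely on $\C_{1/2}$, and convergence in $\HH_+$ implies pointwise convergence there.

The only arithmetic fact we need is that, for every $\eps>0$,
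\[
K_\eps:=\sup_n\sqrt{d(n)}\,n^{-\eps}<\infty .
\]
Indeed, $d(n)n^{-2\eps}$ is the product of the numbers $(\alpha+1)\mathfrak p^{-2\eps\alpha}$ over the prime powers $\mathfrak p^\alpha$ exactly dividing $n$. These factors are uniformly bounded, and they are at most $1$ as soon as $\mathfrak p^{2\eps}\ge2$. Note that $K_\eps\ge1$.

\begin{lem}\label{divisor}
Let $E_1,E_2,\dots$ be formal Dirichlet series, $\sigma\ge0$ and $\eps>0$. Then
\[
\Big\|\sum_m m^{-s}E_m\Big\|_{2,\sigma+\eps}^2\le K_\eps^2\sum_m m^{-2\sigma}\|E_m\|_{2,\sigma}^2 .
\]
\end{lem}

\begin{proof}
Write $E_m=\sum_l b_{m,l}\,l^{-s}$. The $n$-th coefficient of the series on the left is $\sum_{ml=n}b_{m,l}$, a sum of $d(n)$ terms. By the Cauchy--Schwarz inequality,
\[
n^{-2\sigma-2\eps}\Big|\sum_{ml=n}b_{m,l}\Big|^2\le K_\eps^2\sum_{ml=n}m^{-2\sigma}\,|b_{m,l}|^2\,l^{-2\sigma}.
\]
Now sum over $n$.
\end{proof}

Taking $E_m=a_mE$, where the $a_m$ are the coefficients of $D$, we get
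\begin{equation}\label{product}
\|DE\|_{2,\sigma+\eps}\le K_\eps\|D\|_{2,\sigma}\|E\|_{2,\sigma}.
\end{equation}
By induction on $j$,
\begin{equation}\label{power}
\|D^j\|_{2,\sigma+(j-1)\eps}\le K_\eps^{j-1}\|D\|_{2,\sigma}^j .
\end{equation}

To compare different exponents we use the Riesz means of a series. The Fej\'er kernel $F(u)=(1-\cos u)/(\pi u^2)$ is a probability density on $\mathbb R$ with Fourier transform $\max(1-|y|,0)$. Hence, for $x>1$ and $s$ in a half-plane of absolute convergence,
\begin{equation}\label{fejer}
R_xD(s):=\sum_{n\le x}\Big(1-\frac{\log n}{\log x}\Big)a_nn^{-s}
=\int_{\mathbb R}D\Big(s+\frac{iu}{\log x}\Big)F(u)\,du .
\end{equation}
Vertical translations preserve $\|\cdot\|_1$, so $\|R_xP\|_1\le\|P\|_1$ for every Dirichlet polynomial $P$.

\begin{prop}\label{seminorms}
For $1\le p,q<\infty$ and $\sigma>0$ there is $C>0$ such that $\|D\|_{q,2\sigma}\le C\|D\|_{p,\sigma}$ for every $D$. In particular, $\HH^p_+=\HH_+$ for every $1\le p<\infty$, and the norms $\|\cdot\|_{p,1/k}$, $k\in\N$, define the topology of $\HH_+$.
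\end{prop}

\begin{proof}
By density and the continuity of the coefficient functionals, it is enough to show that $\|P\|_{q,\sigma}\le C\|P\|_1$ for every Dirichlet polynomial $P=\sum a_nn^{-s}$. Choose an integer $j\ge q/2$, put $\eps=\sigma/(j+4)$, and assume that $\|P\|_1=1$.

Let $x>1$ and $Q=R_{x^2}P$. Then $\|Q\|_1\le1$, and $Q^2$ has no terms with $n>x^4$. H\"older's inequality and \eqref{product} give
\[
\|Q\|_2^3\le\|Q\|_1\|Q\|_4^2\le\|Q^2\|_2\le x^{4\eps}\|Q^2\|_{2,\eps}\le K_\eps x^{4\eps}\|Q\|_2^2 .
\]
The weights in $Q$ are at least $1/2$ for $n\le x$. Therefore $\sum_{n\le x}|a_n|^2\le4\|Q\|_2^2\le4K_\eps^2x^{8\eps}$, and
\[
\|P\|_{2,5\eps}^2=10\eps\int_1^\infty\Big(\sum_{n\le x}|a_n|^2\Big)x^{-10\eps-1}\,dx\le20K_\eps^2 .
\]
Finally, by \eqref{power},
\[
\|P\|_{q,\sigma}\le\|P\|_{2j,\sigma}=\|P^j\|_{2,\sigma}^{1/j}\le K_\eps\|P\|_{2,5\eps}\le5K_\eps^2 .\qedhere
\]
\end{proof}

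We can now prove the main result, which is \cite[Theorem~2.5]{FGMS}.

\begin{teo}\label{main}
$\HH_+$ is a Fr\'echet--Schwartz space and an algebra with jointly continuous multiplication, and it is not nuclear. The monomials $(e_n)_n$ form a Schauder basis of $\HH_+$ which is unconditional but not absolute.
\end{teo}

\begin{proof}
Let $X_\sigma$ be the Hilbert space of all $D$ with $\|D\|_{2,\sigma}<\infty$. Then $\HH_+$ is the intersection of the decreasing sequence $(X_{1/k})_k$, so it is a Fr\'echet space. The statement on multiplication is \eqref{product}.

If $A\subset\N$ is finite and contains $1,\dots,N$, then
\[
\Big\|D-\sum_{n\in A}a_ne_n\Big\|_{2,2\sigma}\le N^{-\sigma}\|D\|_{2,\sigma}.
\]
Hence $\sum a_ne_n$ converges unconditionally to $D$ in $\HH_+$. The expansion is unique because the coefficient functionals are continuous. The same inequality shows that the inclusion $X_\sigma\to X_{2\sigma}$ is a norm limit of operators of finite rank. It is therefore compact, and $\HH_+$ is Schwartz.

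The series $Z=\sum n^{-1/2}e_n$ belongs to $\HH_+$, while
\begin{equation}\label{diverge}
\sum_n\|n^{-1/2}e_n\|_{2,1/2}=\sum_n\frac1n=\infty .
\end{equation}
So the basis is not absolute.

If $\HH_+$ were nuclear, some inclusion $X_\delta\to X_{1/2}$ with $0<\delta<1/2$ would have the form $D\mapsto\sum_ju_j(D)y_j$, where $u_j\in X_\delta^*$, $y_j\in X_{1/2}$ and $\sum_j\|u_j\|\,\|y_j\|<\infty$. Multiplying the coefficients of $Z$ by numbers of modulus one does not change its norm, so $\sum_n|u_j(n^{-1/2}e_n)|\le\|u_j\|\,\|Z\|_{2,\delta}$. The sum in \eqref{diverge} would then be at most $\|Z\|_{2,\delta}\sum_j\|u_j\|\,\|y_j\|$, a contradiction.
\end{proof}

\section{Composition operators on $\HH_+$}\label{sec:comp}

As in \cite{GH,FGMS}, we consider holomorphic maps $\phi\colon\C_\theta\to\C_{1/2}$ of the form
\begin{equation}\label{symbol}
\phi(s)=c_0s+\varphi(s),\qquad c_0\in\N\cup\{0\},\quad\varphi\in\DD,
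\end{equation}
and we write $C_\phi D=D\circ\phi$. Expanding the exponential in a half-plane of absolute convergence shows that $m^{-\varphi}\in\DD$ for every $m\in\N$. Hence $P\circ\phi\in\DD$ for every Dirichlet polynomial $P$. An operator is called \emph{bounded} if it maps some neighbourhood of zero to a bounded set. The next statement contains \cite[Theorems~4.2 and~4.4]{FGMS}.

\begin{teo}\label{comp}
Let $\phi$ be as in \eqref{symbol}. Put $\eta=0$ if $c_0\ge1$, and $\eta=1/2$ if $c_0=0$.
\begin{enumerate}
\item[(a)] $C_\phi$ is a continuous operator on $\HH_+$ if and only if $\phi$ extends holomorphically to $\C_+$ with $\phi(\C_+)\subseteq\C_\eta$.
\item[(b)] $C_\phi$ is a bounded operator on $\HH_+$ if and only if $\phi$ extends holomorphically to $\C_+$ with $\phi(\C_+)\subseteq\C_{\eta+\eps}$ for some $\eps>0$.
\end{enumerate}
\end{teo}

We need three facts about a single Dirichlet series. The first is Carlson's mean value formula \cite{Carlson}, with the usual proof by Riesz means (compare \cite[Section~3]{DFSS}).

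\begin{lem}\label{carlson}
Let $0\le\tau<\sigma$, and suppose that $g\in\DD$ extends to a bounded holomorphic function on $\C_\tau$. Then
\[
\|g\|_{2,\sigma}^2=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|g(\sigma+it)|^2\,dt .
\]
\end{lem}

\begin{proof}
Both sides of \eqref{fejer}, written for $g$, are holomorphic on $\C_\tau$, so the identity holds there. By Cauchy's estimate, $g$ is uniformly continuous on the line $\re s=\sigma$. Hence $R_xg\to g$ uniformly on that line as $x\to\infty$. The formula holds for the polynomials $R_xg$, and $\|R_xg\|_{2,\sigma}$ increases to $\|g\|_{2,\sigma}$.
\end{proof}

The second recovers a pointwise bound from the norms of the powers. It is a form of the multiplier theorem of \cite{HLS}, and uses Bohr's device of keeping only finitely many primes.

\begin{lem}\label{powers}
Let $g\in\DD$ and $\sigma,C,M>0$, and suppose that $\|g^j\|_{2,\sigma}\le CM^j$ for every $j\in\N$. Then $g$ extends holomorphically to $\C_\sigma$, and $|g|\le M$ there.
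\end{lem}

\begin{proof}
Let $A_Ng$ be obtained from $g$ by deleting the terms whose index has a prime factor larger than $N$. Clearly $A_N(g^j)=(A_Ng)^j$. By the Cauchy--Schwarz inequality, these series converge absolutely for $s\in\C_\sigma$, and
\[
|A_Ng(s)|^j\le CM^j\prod_{\mathfrak p\le N}\big(1-\mathfrak p^{-2(\re s-\sigma)}\big)^{-1/2}.
\]
Taking $j$-th roots and letting $j\to\infty$ gives $|A_Ng|\le M$ on $\C_\sigma$. Since $A_Ng\to g$ wherever $g$ converges absolutely, Vitali's theorem gives the result.
\end{proof}

The third is a variant of \cite[Proposition~4.2]{GH}.

\begin{lem}\label{range}
Suppose that $\psi\in\DD$ extends to a holomorphic map $\C_+\to\C_+$. Then, for every $\sigma>0$, the set $\psi(\C_\sigma)$ lies in a compact subset of $\C_+$.
\end{lem}

\begin{proof}
We may assume that $\psi$ is not constant. Then $\psi(s)=b_1+b_kk^{-s}(1+o(1))$ uniformly as $\re s\to\infty$, where $k\ge2$ and $b_k\ne0$. Choosing $s$ far to the right with $b_kk^{-s}<0$, we see that $\re b_1>\re\psi(s)>0$. So, for some $r>0$, the set $\psi(\C_r)$ lies in a compact disc $\Delta\subset\C_+$.

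If $s\in\C_\sigma$, the hyperbolic distance in $\C_+$ from $s$ to $s+r$ is at most $\log(1+r/\sigma)$. By the Schwarz--Pick lemma, $\psi(s)$ is within that distance of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
The operator $C_\phi$ is well defined and continuous on $\HH_+$ if and only if for every $\sigma>0$ there are $\delta,C>0$ such that
\begin{equation}\label{test}
\|P\circ\phi\|_{2,\sigma}\le C\|P\|_{2,\delta}\quad\text{for every Dirichlet polynomial }P .
\end{equation}
One direction is clear. For the other, let $P_N$ be the partial sums of $D\in\HH_+$. By \eqref{test}, the sequence $P_N\circ\phi$ converges in $\HH_+$, and by \eqref{eval} its limit is $D\circ\phi$. The estimate \eqref{test} then passes to the limit.

\smallskip
\emph{Sufficiency in (a).} Suppose first that $c_0\ge1$. Then $m^{-\phi}=m^{-s}E_m$, where $E_m=m^{-(c_0-1)s}m^{-\varphi}\in\DD$. Since $|m^{-\phi}|\le1$ on $\C_+$, Lemma~\ref{carlson} gives $\|m^{-\phi}\|_{2,\sigma}\le1$ for every $\sigma>0$. Letting $\sigma\to0$ we get $\|E_m\|_2=\|m^{-\phi}\|_2\le1$. For $P=\sum a_mm^{-s}$, Lemma~\ref{divisor} now yields
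\[
\|P\circ\phi\|_{2,2\sigma}^2=\Big\|\sum_m m^{-s}a_mE_m\Big\|_{2,2\sigma}^2
\le K_\sigma^2\sum_m|a_m|^2m^{-2\sigma}=K_\sigma^2\|P\|_{2,\sigma}^2 .
\]

Suppose now that $c_0=0$. Lemma~\ref{range}, applied to $\phi-\frac12$, gives $\delta>0$ with $\phi(\C_{\sigma/2})\subseteq\C_{1/2+2\delta}$. By \eqref{eval}, $|P\circ\phi|\le\zeta(1+2\delta)^{1/2}\|P\|_{2,\delta}$ on $\C_{\sigma/2}$. So \eqref{test} follows from Lemma~\ref{carlson}.

\smallskip
\emph{Sufficiency in (b).} The operator $C_\phi$ is the translation $D\mapsto D(\cdot+\eps)$ followed by $C_{\phi-\eps}$. The latter is continuous by (a). The former is bounded, because $\|D(\cdot+\eps)\|_{2,\sigma}\le\|D\|_{2,\eps}$ for every $\sigma>0$.

\smallskip
\emph{Necessity in (a) and (b).} Let $C_\phi$ be continuous. We show that, whenever \eqref{test} holds for a pair $(\sigma,\delta)$, the function $\phi$ extends holomorphically to $\C_\sigma$ and
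\begin{equation}\label{claim}
\re\phi\ge\eta+\delta\quad\text{on }\C_\sigma .
\end{equation}
This proves (a). It also proves (b), since for a bounded operator $\delta$ can be chosen independently of $\sigma$.

Taking $P=e_{m^j}$ in \eqref{test} gives $\|(m^{-\phi})^j\|_{2,\sigma}\le Cm^{-j\delta}$. By Lemma~\ref{powers}, $2^{-\phi}$ and $3^{-\phi}$ extend to holomorphic functions $f$ and $g$ on $\C_\sigma$, with $|f|\le2^{-\delta}$. (The use of these two functions to recover $\phi$ goes back at least to \cite{BCGMS}.) The meromorphic functions
\[
\frac{f'}{f\log2}\qquad\text{and}\qquad\frac{g'}{g\log3}
\]
both equal $-\phi'$ far to the right, so they coincide on $\C_\sigma$. At a zero of $f$, comparing residues would give $k/\log2=l/\log3$ with positive integers $k,l$, that is, $3^k=2^l$. Hence $f$ has no zeros. A branch of $-\log f/\log2$ therefore extends $\phi$ to $\C_\sigma$, and $\re\phi\ge\delta$ there. This is \eqref{claim} when $c_0\ge1$. In all cases, since $\sigma$ is arbitrary, $\phi$ extends to a holomorphic map $\C_+\to\C_+$.

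Finally, let $c_0=0$. By Lemma~\ref{range} there is $B>0$ with $|\phi|\le B$ on $\C_{\sigma/2}$. For $N\in\N$ consider
\[
P(s)=\sum_{N\le n\le N+N/(2B)}n^{-s},
\]
which has $L\ge N/(2B)$ terms. For these $n$, and for $z\in\C_+$ with $|z|\le B$, we have
\[
|(n/N)^{-z}-1|\le|z|\log(n/N)\le\tfrac12 .
\]
Hence $|P\circ\phi|\ge\frac L2|N^{-\phi}|$ on $\C_{\sigma/2}$, where both functions are bounded. Since $\|P\|_{2,\delta}\le\sqrt L\,N^{-\delta}$, Lemma~\ref{carlson} and \eqref{test} give
\[
\|N^{-\phi}\|_{2,\sigma}\le\frac2L\|P\circ\phi\|_{2,\sigma}\le\frac{2C}{\sqrt L}\,N^{-\delta}\le2C\sqrt{2B}\;N^{-1/2-\delta}.
\]
Take $N=2^j$ and apply Lemma~\ref{powers} once more. We obtain $|2^{-\phi}|\le2^{-1/2-\delta}$ on $\C_\sigma$, which is \eqref{claim}.
\end{proof}

\section{Superposition operators on $\HH_+$}\label{sec:super}

An entire function $G$ defines a superposition operator on $\HH_+$ if $G\circ D\in\HH_+$ for every $D\in\HH_+$. By Theorem~\ref{main}, every polynomial does. We close with \cite[Theorem~5.5]{FGMS}. As in that paper, the negative part is tested on $\zeta(s+\frac12)$.

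\begin{teo}
Some transcendental entire functions define superposition operators on $\HH_+$, and some do not.
\end{teo}

\begin{proof}
Put $M_j=K_{1/j^2}^{\,j}\ge1$ and $G(z)=\sum_{j\ge1}z^j/(j!\,M_j)$. For $D\in\HH_+$, $\sigma>0$ and $j\ge1/\sigma$, inequality \eqref{power} gives $\|D^j\|_{2,2\sigma}\le M_j\|D\|_{2,\sigma}^j$. So $\sum_jD^j/(j!\,M_j)$ converges in $\HH_+$, and by \eqref{eval} its sum is $G\circ D$.

On the other hand, $Z(s)=\zeta(s+\frac12)$ belongs to $\HH_+$ and is unbounded on $\C_{1/2}$. Put $w_j=\|Z^j\|_{2,1/2}$. By Lemma~\ref{powers}, $w_j^{1/j}\to\infty$ along some infinite set $J\subseteq\N$. Thus $H(z)=\sum_{j\in J}z^j/w_j$ is entire. All the coefficients involved are non-negative, so the Dirichlet series of $H\circ Z$ is the coefficientwise sum of the series $Z^j/w_j$, and
\[
\|H\circ Z\|_{2,1/2}^2\ge\sum_{j\in J}\|Z^j/w_j\|_{2,1/2}^2=\sum_{j\in J}1=\infty .\qedhere
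\]
\end{proof}

\end{document}
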